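\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\om}{\Omega}
\newcommand{\W}{\mathcal W}
\newcommand{\mc}{\mathcal C}
\newcommand{\io}{\int_\Omega}

\title[A short proof of the large friction limit]{A short proof of the large friction limit for pressureless Euler equations with nonlocal forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Choi's quantitative large friction limit from the pressureless Euler equations with interaction and alignment forces to the aggregation equation. The $p$-Wasserstein distance between the densities is estimated by inserting one explicit test function into the continuity equation. The argument needs no Lagrangian representation of the weak solution and no uniform energy bound, and it works for every positive damping coefficient.
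\end{abstract}

\maketitle

\section{Introduction}

Let $\om$ be $\T^d$ or $\R^d$, with $d\ge1$. Given a damping coefficient $\gamma>0$, an even potential $W$, and an even weight $\phi\ge0$, a fluid with density $\mu$ and velocity $v$ feels the force per unit mass
\[
A[\mu,v](x):=-\gamma v(x)-(\nabla W\star\mu)(x)+\io\phi(x-y)(v(y)-v(x))\mu(y)\,dy .
\]
This paper concerns the pressureless Euler system
\begin{equation}\label{euler}
\pa_t\rho^\e+\nabla\cdot(\rho^\e u^\e)=0,\qquad
\e\pa_t(\rho^\e u^\e)+\e\nabla\cdot(\rho^\e u^\e\otimes u^\e)=\rho^\e A[\rho^\e,u^\e]
\end{equation}
and its limit as $\e\to0$, the aggregation equation
\begin{equation}\label{agg}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad A[\rho,u]=0 .
\end{equation}

Choi \cite{Choi} quantified this limit for weak solutions of \eqref{euler} by the relative entropy method \cite{Daf,LT}. Without pressure, the relative entropy does not control $\rho^\e-\rho$. The central step of \cite{Choi} is therefore a transport inequality, which bounds the Wasserstein distance
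\[
d_p(\mu,\nu):=\inf_{\pi}\Big(\iint_{\om\times\om}|x-y|^p\,d\pi\Big)^{1/p}
\]
between the two densities by the relative kinetic energy. Here $\pi$ ranges over the couplings of $\mu$ and $\nu$. The idea goes back to Figalli and Kang \cite{FK}. Since $u^\e$ has no flow, the proof in \cite{Choi} lifts $\rho^\e$ to a measure on paths by the superposition principle \cite[Theorem 8.2.1]{AGS}, disintegrates that measure, and compares it with an intermediate density built from an optimal map.

Later works follow the same plan. Carrillo and Choi \cite{CC} start from particles, whose trajectories are given, and use the bounded Lipschitz distance. Choi and Jeong \cite{CJe} treat regular solutions with Riesz interaction in the distance $d_2$. Choi and Jung \cite{CJu} avoid the assumption of large damping in a related kinetic limit. An inequality of Figalli--Kang type is also used for measure-valued solutions in \cite{GRSW}. Another route to such inequalities is to differentiate the Wasserstein distance along absolutely continuous curves \cite[Theorem 8.4.7]{AGS}; see \cite{CGS} for recent results in this direction.

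Our proof uses neither measures on paths nor the differential calculus of the Wasserstein space. If $X_s$ is the flow of the Lipschitz field $u$, then for a suitable $\kappa$ the function
\[
h(x,s)=\min_y\big\{g(y)+e^{-\kappa s}|x-X_s(y)|^p\big\}
\]
satisfies $\pa_sh+v\cdot\nabla h\le|v-u|^p$ for \emph{every} vector $v$. The roughness of $u^\e$ is thus irrelevant, and testing the continuity equation with $h$ gives the transport inequality for all $p\in[1,\infty)$ at once. The only result quoted from optimal transport is Kantorovich duality. The rest is also shorter: we write the relative entropy identity for $\rho^\e$ alone, collect the nonlocal errors in one kernel, and apply Gr\"onwall's lemma once. The uniform energy bounds of \cite{Choi} are not needed.

The use of the Hopf--Lax formula and duality to bound Wasserstein distances is due to Kuwada \cite{Kuw}; see \cite{GH} for continuity equations and \cite{NPS} for a related dual approach to contraction estimates. The function $h$ adapts that device to the flow of $u$. The relative entropy identity and the treatment of the Coulomb force by its stress tensor are known \cite{LT,Choi}, and we prove the forms that we use.

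We write $\W^{1,\infty}$ for the bounded Lipschitz functions. On $\T^d$, $|x-y|$ is the geodesic distance. Constants $C$ do not depend on $\e$. Numbered items of \cite{Choi} refer to its arXiv version.

Section \ref{sec_res} states the results and Section \ref{sec_wass} proves the transport inequality. The main theorem is proved in Section \ref{sec_reg}, and its Coulomb counterpart in Section \ref{sec_cou}. Appendix \ref{app}, which the proofs do not use, shows that two corrections to the statements printed in \cite{Choi} are necessary.

\section{Main results}\label{sec_res}

We use the notions of solution of \cite{Choi}. All densities have mass one. Since $\phi$ is even and nonnegative,
\begin{equation}\label{sym}
\iint\phi(x-y)\,v(x)\cdot(v(y)-v(x))\,\mu(x)\mu(y)\,dxdy
=-\frac12\iint\phi(x-y)|v(x)-v(y)|^2\mu(x)\mu(y)\,dxdy\le0 .
\end{equation}

\begin{definition}\label{def_weak}
A pair $(\rho^\e,u^\e)$ with $\rho^\e\ge0$ is a weak solution of \eqref{euler} on $[0,T)$ if
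\begin{itemize}
\item[(i)] $\rho^\e$ and $\rho^\e|u^\e|^2$ belong to $\mc([0,T);L^1(\om))$;
\item[(ii)] \eqref{euler} holds in the sense of distributions;
\item[(iii)] for all $t<T$,
\begin{equation}\label{energy}
\frac\e2\io\rho^\e|u^\e|^2\,dx\,\Big|_0^t=\int_0^t\!\io\rho^\e u^\e\cdot A[\rho^\e,u^\e]\,dxds .
\end{equation}
\end{itemize}
\end{definition}

As usual, (ii) includes the initial data, and $\rho^\e u^\e$ is taken weakly continuous in time. By \eqref{sym} and (i), \eqref{energy} is the energy equality of \cite{Choi}, with its time cutoff tending to the indicator of $[0,t]$.

\begin{definition}\label{def_strong}
A pair $(\rho,u)$ with $\rho\ge0$ is a strong solution of \eqref{agg} on $[0,T)$ if $\rho\in\mc([0,T);L^1(\om))$, $u\in\W^{1,\infty}(\om\times(0,T))$, the continuity equation holds in the sense of distributions, and $A[\rho,u]=0$ on $\om$.
\end{definition}

As in the proofs of \cite{Choi}, the last relation holds on all of $\om$. We set
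\[
w:=u^\e-u,\qquad E(t):=\io\rho^\e|w|^2\,dx,\qquad G(t):=\int_0^tE(s)\,ds,\qquad d_p(t):=d_p(\rho^\e(t),\rho(t)).
\]

\begin{theorem}\label{thm1}
Let $T,\gamma,\e>0$, $p\in[1,2]$, and $\nabla W,\phi\in\W^{1,\infty}(\om)$. Let $(\rho^\e,u^\e)$ be a weak solution of \eqref{euler} and $(\rho,u)$ a strong solution of \eqref{agg}. Then
\begin{equation}\label{main}
G(T)+\sup_{0\le t<T}\big(\e E(t)+d_p^2(t)\big)\le C\big(\e E(0)+d_p^2(0)+\e^2\big),
\end{equation}
where $C$ depends only on $T$, $\gamma$, and the $\W^{1,\infty}$ norms of $\nabla W$, $\phi$, and $u$. Consequently, for $\e\le1$,
\[
\sup_{0\le t<T}\big(E(t)+d_p^2(t)\big)\le C\Big(E(0)+\frac{d_p^2(0)}\e+\e\Big).
\]
In particular, if $E(0)+d_p(0)=\mathcal O(\e)$, then $G(T)+\sup_td_p^2=\mathcal O(\e^2)$ and $\sup_t(E+d_p^2)=\mathcal O(\e)$.
\end{theorem}

\begin{remark}
These are all the conclusions of \cite[Theorem 2.1]{Choi}, without its assumptions that $\gamma$ is large and that $\e\int\rho_0^\e|u_0^\e|^2dx$ is bounded. The statement there asks that $W$ be bounded and Lipschitz. This has to be read as a condition on $\nabla W$, which is what \cite[Section 4]{Choi} uses. For a merely Lipschitz $W$ the estimate is false; see Appendix \ref{app1}.
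\end{remark}

In the Coulomb case $W$ is the fundamental solution of $-\Delta$, so that $-\Delta W=\delta_0$ on $\R^d$ and $-\Delta W=\delta_0-|\om|^{-1}$ on $\T^d$. We put $F:=\nabla W\star(\rho^\e-\rho)$. We require $F\in\mc([0,T);L^2(\om))$, and that the force integrals in Definition \ref{def_weak} converge absolutely:
\begin{equation}\label{abs}
\int_0^t\!\iint(1+|u^\e(x)|)\,|x-y|^{1-d}\rho^\e(x)\rho^\e(y)\,dxdyds<\infty\qquad(t<T).
\end{equation}
No uniformity in $\e$ is asked for.

\begin{theorem}\label{thm2}
Let $T,\gamma,\e>0$, $p\in[1,2]$, and $\phi\in\W^{1,\infty}(\om)$. For the Coulomb potential and solutions as above,
\begin{equation}\label{main2}
G(T)+\sup_{0\le t<T}\big(\e E(t)+\|F(t)\|_{L^2}^2+d_p^2(t)\big)\le C\big(\e E(0)+\|F(0)\|_{L^2}^2+d_p^2(0)+\e^2\big).
\end{equation}
If $\phi\in H^1(\om)$, which is automatic on $\T^d$, then \eqref{main2} also holds with $d_p$ deleted from both sides.
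\end{theorem}

\begin{remark}
The version without $d_p$, and its quotient by $\e$, give the estimates of \cite[Theorem 2.2]{Choi}. We need neither large $\gamma$ nor uniform bounds on the initial energies and moments. There are two other differences. First, \eqref{abs} is not written in \cite{Choi}, but it is the condition that justifies the exchange of integrals in \cite[Lemma 5.1]{Choi}. We make no claim without it. Second, the estimates there omit $d_p(0)$ for every $\phi\in\W^{1,\infty}$. On $\R^3$ that is false; see Appendix \ref{app2}.
\end{remark}

\section{$p$-Wasserstein distance and a Hopf--Lax test function}\label{sec_wass}

Write $D:=\pa_t+u^\e\cdot\nabla$, and let $L$ be the Lipschitz constant of $u$ in $x$. For $t<T$, the densities, fluxes and force in \eqref{euler} lie in $L^1(\om\times(0,t))$. By cutoff, mollification, and dominated convergence, all bounded Lipschitz functions $h$ and vector fields $b$ are therefore admissible test functions:
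\begin{align}
\io\rho^\e h\,dx\,\Big|_0^t&=\int_0^t\!\io\rho^\e Dh\,dxds,\label{test1}\\
\e\io\rho^\e u^\e\cdot b\,dx\,\Big|_0^t&=\int_0^t\!\io\rho^\e\big(\e u^\e\cdot Db+A[\rho^\e,u^\e]\cdot b\big)\,dxds.\label{test2}
\end{align}
The analogue of \eqref{test1} holds for $(\rho,u)$.

We recall Kantorovich duality \cite[Theorem 1.3]{Vil}. For probability measures $\mu,\nu$ on $\om$ and $\lambda>0$, the number $\lambda d_p^p(\mu,\nu)$ is the supremum of $\int f\,d\mu-\int g\,d\nu$ over bounded continuous $f,g$ with $f(x)-g(y)\le\lambda|x-y|^p$.

\begin{proposition}\label{prop}
Let $1\le p<\infty$ and $\kappa:=pL+p-1$. For all $t<T$,
\begin{equation}\label{transport}
e^{-\kappa t}d_p^p(t)\le d_p^p(0)+\int_0^t\!\io\rho^\e|w|^p\,dxds .
\end{equation}
In particular, if $p\le2$, H\"older's inequality gives
\begin{equation}\label{dG}
d_p^2(t)\le C\big(d_p^2(0)+G(t)\big).
\end{equation}
\end{proposition}

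\begin{proof}
Fix $t$, and let $X_s$ be the flow of $u$ with $X_t=\mathrm{id}$. Testing the equation for $\rho$ with $\psi\circ X_s^{-1}$, $\psi\in\W^{1,\infty}(\om)$, shows that $X_0^{-1}$ carries $\rho(0)$ to $\rho(t)$. Take bounded continuous $f,g$ with $f(x)-g(y)\le e^{-\kappa t}|x-y|^p$, and define
\[
h(x,s):=\min_{y\in\om}\big\{g(y)+e^{-\kappa s}|x-X_s(y)|^p\big\},\qquad 0\le s\le t .
\]
Since $X_s$ is onto, $\inf g\le h\le\sup g$. So only those $y$ matter for which $|x-X_s(y)|$ is below a fixed constant. As $u$ is bounded, the minimum is attained and $h$ is Lipschitz in $(x,s)$.

Let $(x,s)$ be a point of differentiability of $h$, let $y$ be a minimizer, and put $r:=|x-X_s(y)|$. With $u^\e$ and $w$ evaluated at $(x,s)$, we have, as $\tau\downarrow0$,
\[
|x+\tau u^\e-X_{s+\tau}(y)|\le r+\tau|u^\e-u(X_s(y),s)|+o(\tau)\le r+\tau(|w|+Lr)+o(\tau).
\]
Using the same $y$ as a competitor for $h(x+\tau u^\e,s+\tau)$ yields
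\[
Dh\le e^{-\kappa s}\big(-\kappa r^p+pr^{p-1}(|w|+Lr)\big)\le|w|^p ,
\]
by Young's inequality $pr^{p-1}|w|\le(p-1)r^p+|w|^p$. This holds almost everywhere.

At the endpoints, $h(\cdot,t)\ge f$ and $h(x,0)\le g(X_0^{-1}(z))+|x-z|^p$ for all $x,z$. Integrating the latter against couplings of $\rho^\e(0)$ and $\rho(0)$, and using \eqref{test1}, we get
\[
\io f\rho^\e(t)\,dx\le\io h(\cdot,0)\rho^\e(0)\,dx+\int_0^t\!\io\rho^\e|w|^p\,dxds
\le\io g\rho(t)\,dx+d_p^p(0)+\int_0^t\!\io\rho^\e|w|^p\,dxds .
\]
The supremum over $f$ and $g$ gives \eqref{transport}.
\end{proof}

\section{Proof of Theorem \ref{thm1}: Regular interaction case}\label{sec_reg}

All nonlocal errors are contained in
\[
R(x):=\io K(x,y)(\rho^\e-\rho)(y)\,dy,\qquad K(x,y):=-\nabla W(x-y)+\phi(x-y)(u(y)-u(x)).
\]
The next lemma holds for both kinds of potential.

\begin{lemma}\label{lem1}
Let $M:=\|\pa_tu+u\cdot\nabla u\|_{L^\infty}$. For all $t<T$,
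\begin{equation}\label{rel}
\frac\e2E(t)+\gamma G(t)\le\frac\e2E(0)+\int_0^t\Big(\e LE+\e M\sqrt E+\io\rho^\e w\cdot R\,dx\Big)ds .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{energy} subtract \eqref{test2} with $b=u$, and add \eqref{test1} with $h=\e|u|^2/2$. The result is
\begin{equation}\label{id}
\frac\e2E\,\Big|_0^t=\int_0^t\!\io\rho^\e w\cdot\big(A[\rho^\e,u^\e]-\e Du\big)\,dxds .
\end{equation}
Since $A[\rho,u]=0$,
\begin{equation}\label{split}
A[\rho^\e,u^\e](x)=-\gamma w(x)+\io\phi(x-y)(w(y)-w(x))\rho^\e(y)\,dy+R(x).
\end{equation}
The middle term contributes a nonpositive amount to \eqref{id}, by \eqref{sym}. Finally, $|Du|\le M+L|w|$ and $\int\rho^\e|w|\,dx\le\sqrt E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $d_p(0)<\infty$. The kernel $K$ is Lipschitz in $y$, uniformly in $x$ and $t$, so $|R|\le Cd_1\le Cd_p$. By Young's inequality and \eqref{dG},
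\begin{equation}\label{young}
\e M\sqrt E+\io\rho^\e w\cdot R\,dx\le C(\e+d_p)\sqrt E\le\frac\gamma2E+C\big(\e^2+d_p^2(0)+G\big).
\end{equation}
Hence, by \eqref{rel}, the continuous function $Y:=\e E+\gamma G$ satisfies
\[
Y(t)\le\e E(0)+C\big(\e^2+d_p^2(0)\big)+C\int_0^tY(s)\,ds .
\]
Gr\"onwall's lemma bounds $Y$ by the right side of \eqref{main}, and \eqref{dG} then bounds $d_p^2$. The second estimate follows on dividing \eqref{main} by $\e$.
\end{proof}

\begin{remark}
By \eqref{id}, $E$ is locally absolutely continuous, and the same estimates give $\e E'+\gamma E\le2L\e E+C(\e^2+d_p^2)$ almost everywhere. For $4L\e\le\gamma$, this and \eqref{main} yield
\[
E(t)\le e^{-\gamma t/(2\e)}E(0)+C\big(\e E(0)+d_p^2(0)+\e^2\big).
\]
So, after an initial layer, the rate $\mathcal O(\e)$ for $E$ in Theorem \ref{thm1} improves to $\mathcal O(\e^2)$.
\end{remark}

\section{Proof of Theorem \ref{thm2}: Coulomb interaction case}\label{sec_cou}

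Let $\sigma:=\rho^\e-\rho$, so that $\nabla\cdot F=-\sigma$. We now have
\[
R=-F+R_\phi,\qquad R_\phi(x):=\io K_\phi(x,y)\sigma(y)\,dy,\qquad K_\phi(x,y):=\phi(x-y)(u(y)-u(x)).
\]
The following inequality cancels the term $-F$ in \eqref{rel}.

\begin{lemma}\label{lem2}
For all $t<T$,
\[
\frac12\|F\|_{L^2}^2\,\Big|_0^t\le\int_0^t\!\io\rho^\e w\cdot F\,dxds+C\int_0^t\|F\|_{L^2}^2\,ds .
\]
\end{lemma}

\begin{proof}
We have $\pa_t\sigma+\nabla\cdot j=0$ with $j:=\rho^\e w+\sigma u$. Let a subscript $\delta$ denote convolution in $x$ with a standard even mollifier. The field $F_\delta$ is a gradient and $\nabla\cdot\pa_tF_\delta=\nabla\cdot j_\delta$. Thus $\pa_tF_\delta$ is the $L^2$-orthogonal projection of $j_\delta$ onto gradients, and
\begin{equation}\label{c1}
\frac12\|F_\delta\|_{L^2}^2\,\Big|_0^t=\int_0^t\!\io(\rho^\e w+\sigma u)\cdot(F_\delta)_\delta\,dxds .
\end{equation}
Moreover, $\sigma_\delta F_\delta=-\nabla\cdot(F_\delta\otimes F_\delta-\frac12|F_\delta|^2I)$, so
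\begin{equation}\label{c2}
\io\sigma\,(u\cdot F_\delta)_\delta\,dx=\io\nabla u:\Big(F_\delta\otimes F_\delta-\frac12|F_\delta|^2I\Big)dx\le C\|F\|_{L^2}^2 .
\end{equation}
It remains to let $\delta\to0$ in \eqref{c1} and in the time integral of \eqref{c2}. At Lebesgue points of $F$, $(F_\delta)_\delta\to F$ and $(u\cdot F_\delta)_\delta\to u\cdot F$. With $k(x):=|x|^{1-d}$ we have $|\nabla W|\le Ck$ and $k_\delta\le Ck$, so both families are dominated by $Ck\star(\rho^\e+\rho)$. The relation $A[\rho,u]=0$ makes $\nabla W\star\rho$ Lipschitz in $x$, uniformly in time. Hence $\rho$ is bounded, and so is $k\star\rho$. Together with \eqref{abs}, this shows that $(\rho^\e|w|+|\sigma|)\,k\star(\rho^\e+\rho)$ is integrable on $\om\times(0,t)$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Add Lemma \ref{lem2} to \eqref{rel}; the terms in $\rho^\e w\cdot F$ cancel. Since $K_\phi$ is Lipschitz in $y$, \eqref{young} holds for $R_\phi$. Gr\"onwall's lemma for $Y:=\e E+\|F\|_{L^2}^2+\gamma G$, followed by \eqref{dG}, gives \eqref{main2}.

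If $\phi\in H^1(\om)$, then $K_\phi(x,\cdot)$ is bounded in $H^1\cap L^\infty$, uniformly in $x$ and $t$. Therefore
\[
|R_\phi(x)|=\Big|\io(F(y)\cdot\nabla_y)K_\phi(x,y)\,dy\Big|\le C\|F\|_{L^2},
\]
and the same argument closes without $d_p$.
\end{proof}

\appendix

\section{Remarks on the assumptions on $W$ and $\phi$}\label{app}

\subsection{A Lipschitz potential is not enough in Theorem \ref{thm1}}\label{app1}

Let $\om=\R/2\pi\mathbb Z$ and $\phi=0$, and let $\gamma,T>0$ be arbitrary. The numbers $N_k=2^{2^k}+1$ are pairwise coprime, and
\[
W(x):=-\sum_kN_k^{-3/2}\cos(N_kx)
\]
is of class $\mc^1$. The pair $(\rho,u)=(1/2\pi,0)$ is a strong solution. Fix $N=N_k$ and take $\rho_0^\e=(1+\e\cos Nx)/2\pi$ and $u_0^\e=0$. Then $E(0)=0$, and the map $x\mapsto x+(\e/N)\sin Nx$ shows that $d_p(0)\le\e$.

An even, $2\pi/N$-periodic density feels only the $k$-th term of $W$. The characteristics therefore solve
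\[
\e\ddot X+\gamma\dot X=-N^{-1/2}r(t)\sin NX,\qquad r(t):=\int\cos(NX(t,a))\rho_0^\e(a)\,da,\qquad X(0,a)=a,\quad\dot X(0,a)=0 .
\]
This Lipschitz system has a unique global solution, which keeps both symmetries. The function $Z=e^{\gamma t/2\e}\pa_aX$ satisfies
\[
\ddot Z=\Big(\frac{\gamma^2}{4\e^2}-\frac{\sqrt N\,r\cos NX}{\e}\Big)Z,\qquad Z(0)=1,\quad\dot Z(0)>0 .
\]
So $Z>0$ when $4\e\sqrt N\le\gamma^2$, and we obtain a smooth solution of \eqref{euler}. Theorem \ref{thm1}, applied to the $k$-th term of $W$, gives $d_1=\mathcal O(\e)$, $E=\mathcal O(\e)$, and $G=\mathcal O(\e^2)$, with constants depending on $N$. Taking $h=\cos Nx$ in \eqref{test1} and $b=\sin Nx$ in \eqref{test2}, we find
\[
\e r''+\gamma r'=\sqrt N\,r\int\rho^\e\sin^2Nx\,dx-\e N^2\int\rho^\e|u^\e|^2\cos Nx\,dx .
\]
Here $r(0)=\e/2$, $r'(0)=0$, $r=\mathcal O(\e)$, $r'=\mathcal O(\sqrt\e)$, and $\int\rho^\e\sin^2Nx\,dx=\frac12+\mathcal O(\e)$. Integration gives
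\[
\gamma r(t)=\frac{\gamma\e}2+\frac{\sqrt N}2\int_0^tr\,ds+\mathcal O(\e^{3/2}).
\]
Since $d_p\ge r/N$, it follows that
\[
\liminf_{\e\to0}\frac{d_p(T/2)}\e\ge\frac1{2N}\exp\Big(\frac{\sqrt N\,T}{4\gamma}\Big).
\]
The right side is unbounded in $k$. Along a diagonal sequence $\e_k\to0$, the estimate $\sup_td_p^2\le C\e^2$ thus fails.

\subsection{The term $d_p(0)$ cannot always be dropped in Theorem \ref{thm2}}\label{app2}

Let $\om=\R^3$, let $\gamma$ be large, and put $\ell_n=10^n$ for $n\ge1$. Choose a smooth radial $\phi$ with bounded derivatives and $0\le\phi\le1$, equal to $1$ for $\ell_n\le|x|\le4\ell_n$ and to $0$ for $5\ell_n\le|x|\le8\ell_n$. Let $\sigma_n^+$ and $\sigma_n^-$ be the uniform probability densities on the shells $2\ell_n\le|x|\le3\ell_n$ and $6\ell_n\le|x|\le7\ell_n$. Let $\rho_0$ be the standard Gaussian, and set
\[
\rho_0^\e:=\rho_0+\e\sqrt{\ell_n}\,(\sigma_n^+-\sigma_n^-),\qquad u_0^\e:=u_0,
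\]
where $\e=\e_n\to0$ is so small that $0\le\rho_0^\e\le1$. Then $E(0)=0$ and, by scaling, $\|F(0)\|_{L^2}\le C\e$.

We first construct the solutions. Let $B$ be the Banach space of bounded Lipschitz fields of the form $Y(a)=y(|a|)a$, and let $\varrho\le1$ be a radial probability density. If $\|Y\|_B\le\frac12$, then $X=\mathrm{id}+Y$ is bi-Lipschitz and preserves the order of spheres. By Newton's theorem, the equations of motion are $\dot Y=V$ and
\[
\e\dot V+\gamma V=\mathcal F(Y,V):=-(1+y)^{-2}\,\nabla W\star\varrho+\int\phi(X(\cdot)-X(a'))(V(a')-V(\cdot))\varrho(a')\,da' .
\]
The field $\nabla W\star\varrho$ is bounded in $B$ and vanishes at $0$, and $|y|+|a||y'|\le C\|Y\|_B$. Hence $\mathcal F$ is bounded and Lipschitz from $\{\|Y\|_B\le\frac12,\ \|V\|_B\le1\}$ to $B$, uniformly in $\varrho$. For large $\gamma$, the contraction principle solves $V=\mathcal F/\gamma$ on $[0,T]$ with $\varrho=\rho_0$ and $Y(0)=0$. The solution is Lipschitz in time and gives a strong solution $(\rho,u)$, with $u=V\circ X^{-1}$. For $\varrho=\rho_0^\e$, the same principle solves
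\[
V(t)=e^{-\gamma t/\e}u_0+\frac1\e\int_0^te^{-\gamma(t-s)/\e}\mathcal F\,ds
\]
and gives a weak solution. In both cases $\|V\|_B\le C/\gamma$ and the densities are at most $8$. All the hypotheses of \cite[Theorem 2.2]{Choi} hold, and so does \eqref{abs}.

Suppose that $G(T)+\sup_t\|F\|_{L^2}^2\le C\e^2$ for all $n$. Let $X_s$ be the flow of $u$ with $X_0=\mathrm{id}$, and let $|x|\le1$. Testing both continuity equations with $K_\phi(x,X_t\circ X_s^{-1}(\cdot))$, where $K_\phi$ is frozen at time $t$, gives
\[
R_\phi(x,t)=\int K_\phi(x,X_t(a))(\rho_0^\e-\rho_0)(a)\,da+\mathcal O(\sqrt{G(T)})=-\e\sqrt{\ell_n}\,u(x,t)+\mathcal O(\e).
\]
Indeed, $\phi(x-X_t(a))$ equals $1$ on the first shell and $0$ on the second, and $u(X_t(a),t)$ is odd in $a$. Now take $b=\chi u$ in \eqref{test2}, where $\chi\ge0$ is smooth and compactly supported in $\{|x|<1\}\times(0,T)$. In view of \eqref{split}, every term other than the one containing $R_\phi$ is $\mathcal O(\e)$. Therefore
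\[
\sqrt{\ell_n}\iint\chi\rho^\e|u|^2\,dxdt=\mathcal O(1).
\]
Since $F\to0$, the integral tends to $\iint\chi\rho|u|^2\,dxdt$. As $\rho>0$, we conclude that $u=0$ for $|x|\le1$. Then $A[\rho,u]=0$ gives $|\nabla W\star\rho_0|\le\|u\|_{L^\infty}\le C/\gamma$ on the unit ball, which is false for large $\gamma$.

\end{document}
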